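\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Minimal Banach spaces with prescribed quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every reflexive Banach space with an unconditional basis is shown to be a quotient of a reflexive complementably minimal space. Consequently, a separable reflexive space is a quotient of a reflexive minimal space exactly when it embeds into a space with an unconditional basis. It also follows that complementable minimality does not pass from a reflexive space to its dual, which answers a question of Casazza, Kalton, Kutzarova and Masty\l o. By the same construction, a separable space contains all minimal spaces if and only if it contains Pe\l czy\'nski's universal unconditional space, and the class of minimal spaces is not analytic.
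\end{abstract}

\subjclass[2020]{46B03, 46B06, 46B15, 46B70}
\keywords{Minimal spaces, Tsirelson like spaces, quotients, reflexive spaces}

\maketitle

\section*{Introduction}

An infinite dimensional Banach space is \emph{minimal} if each of its subspaces\footnote{Spaces are real. Subspaces are closed and infinite dimensional.} contains an isomorphic copy of it. It is \emph{complementably minimal} if the copy can always be chosen complemented in the whole space. The minimal spaces form the most regular class in the classification of W.~T. Gowers \cite{G} and of V. Ferenczi and C. Rosendal \cite{FR}, with the hereditarily indecomposable spaces at the other extreme. Beyond $c_0$ and $\ell_p$, the main examples are the dual of Tsirelson space \cite{CJT}, Schlumprecht space \cite{S,AS}, and some relatives of the latter \cite{CKKM,M}.

It is natural to ask how much structure a minimal space can carry. For instance, S.~A. Argyros, K. Beanland and P. Motakis \cite{ABM} built quasi-minimal spaces with several kinds of spreading models in every subspace, and asked whether they are minimal. One general restriction is known: by Gowers' dichotomy, a minimal space embeds into a space with an unconditional basis \cite[Proposition 1]{CKKM}. We show that, as far as quotients are concerned, this is the only restriction.

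\begin{thm}\label{A}
For a separable reflexive space $Z$ the following are equivalent.
\begin{enumerate}
\item[(i)] $Z$ embeds into a space with an unconditional basis.
\item[(ii)] $Z$ is isomorphic to a quotient of a reflexive complementably minimal space with an unconditional basis.
\item[(iii)] $Z$ is isomorphic to a quotient of a reflexive minimal space.
\end{enumerate}
\end{thm}

Reflexivity is the essential requirement here, since every separable space is a quotient of $\ell_1$. Note that \emph{every} subspace of the space in (ii) has $Z$ as a quotient.

P.~G. Casazza, N.~J. Kalton, D. Kutzarova and M. Masty\l o asked whether complementable minimality passes to duals \cite[Section 2]{CKKM}. Apart from $c_0$ and $\ell_1$, all complementably minimal spaces are reflexive, so this is a question about reflexive spaces. Theorem \ref{A} gives a negative answer in a strong form.

\begin{cor}\label{B}
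Every reflexive space with an unconditional basis embeds into the dual of a reflexive complementably minimal space. In particular, such a dual need not be quasi-minimal.
\end{cor}

The next result measures the size of the class of minimal spaces. Let $U$ be A. Pe\l czy\'nski's space \cite{P}, which has an unconditional basis and contains all spaces with an unconditional basis.

\begin{thm}\label{C}
\begin{enumerate}
\item[(i)] A separable space contains every minimal space if and only if it contains every reflexive complementably minimal space, if and only if it contains $U$.
\item[(ii)] The class of minimal spaces is not analytic.
\item[(iii)] For every $1\leqslant\xi<\omega_1$ there is a reflexive complementably minimal space, every subspace of which admits an $\ell_1^\xi$ spreading model.
\end{enumerate}
\end{thm}

All these statements come from one interpolation theorem. A separating norm is one with a strong form of the Schur property (Definition \ref{sep}). The norm of $\ell_1$ is the simplest example.

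\begin{thm}\label{D}
Let $A\leqslant V$ be lattice norms on $c_{00}$, with $A$ shrinking and $V$ separating. There is a reflexive space $\X$, of which the unit vectors are a 1-unconditional basis, with the following properties.
\begin{enumerate}
\item[(i)] $A(x)\leqslant\|x\|\leqslant2V(x)$ for all $x\in c_{00}$.
\item[(ii)] Every block subspace contains a block sequence which is equivalent to the basis and spans a complemented subspace of $\X$.
\end{enumerate}
In particular, $\X$ is complementably minimal.
\end{thm}

The norm of $\X$ is a saturation under constraints. It satisfies
\[
\|x\|=G\big(\{\|x\|_j\}_{j\in\N}\big),\qquad
\|x\|_j=|x(j)|+\frac1{m_j}\sup\sum_i f_i(E_i|x|),
\]
where $G$ is a ground norm between $A$ and $V$, the $E_i$ are successive intervals, and the $f_i$ are norming functionals subject to a constraint. The $j$-th coordinate and the $j$-th operation occupy the same place in $G$. Therefore a vector which is normed essentially by the $j$-th operation alone behaves like $e_j$, and this produces copies of the basis.

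The constraint has to keep the norm below $2V$, and it also has to survive the passage from the basis to a distant block sequence. We achieve both by realizing each functional as the diagonal of a kernel, in which one variable records operations and the other records positions. The constraint involves only the supremum of the kernel over all positions.

The closest earlier results concern the other end of Gowers' classification. Building on the interpolation method of \cite{DFJP}, S.~A. Argyros and V. Felouzis \cite{AF} obtained hereditarily indecomposable spaces with prescribed quotients. S.~A. Argyros and Th. Raikoftsalis \cite{AR} then showed that every separable reflexive space is a quotient of a reflexive hereditarily indecomposable space, and of an $\ell_p$-saturated one. From these papers we take the representation of a unit ball on a tree, the use of limit measures on its branches, and the idea of enlarging a norm by sums of high complexity. In those constructions the structure of the subspaces is fixed in advance, whereas here the space has to be saturated with itself.

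The use of $\ell_1$ averages to reproduce a basis is due to Th. Schlumprecht (see \cite{AS}). Outer norms applied to the sequence $\{\|x\|_j\}_j$, and saturation under constraints, appear in the work of E. Odell and Th. Schlumprecht \cite{OS}. Comparing block sequences after averaging them in the same way is the route to quasi-minimality in \cite{MP} and \cite[Section 4]{ABM}.

There are six sections. The first contains preliminaries, the second constructs the ground norm, and the third defines $\X$. In the fourth we find suitable sequences in every block subspace. In the fifth we average them to obtain copies of the basis, which proves Theorem \ref{D}. The remaining results are deduced in the sixth. We end with some problems.

\section{Preliminaries}

\subsection*{Lattice norms}
For a scalar sequence $x$ and $E\subset\N$, we write $Ex$ for the restriction of $x$ to $E$. The smallest interval containing $\supp x$ is $\ran x$. A \emph{lattice norm} is a norm $H$ on $c_{00}$ such that $H(e_t)=1$ for all $t$, and $H(x)\leqslant H(y)$ whenever $|x|\leqslant|y|$. For $g:\N\to[0,\infty)$ and $x\in c_{00}$ put
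\begin{gather*}
\ip gx=\sum_tg(t)|x(t)|,\qquad H(g)=\sup_nH([1,n]g),\\
H^*(g)=\sup\{\ip gx:H(x)\leqslant1\}.
\end{gather*}
The function $H^*$ is monotone, countably subadditive and lower semicontinuous for pointwise convergence. Moreover, $\sup_tg(t)\leqslant H^*(g)\leqslant\sum_tg(t)$. By finite dimensional duality, every lattice norm is of the form $H^*$ for a unique lattice norm $H$.

We call $H$ \emph{shrinking} if every bounded block sequence is weakly null. By Mazur's theorem, this holds if and only if every bounded non-negative block sequence has convex combinations of arbitrarily small norm.

\begin{lem}\label{shr}
Let $H(x)=\sup_{g\in K}\ip gx$ be a lattice norm, where $K\subset[0,1]^\N$. Assume that $\ip g{x_i}\to0$ for every $g$ in the pointwise closure $\overline K$ and every $H$-bounded block sequence $\{x_i\}_i$. Then $H$ is shrinking.
\end{lem}

\begin{proof}
The functions $g\mapsto\ip g{x_i}$ are uniformly bounded and pointwise null, hence weakly null in $C(\overline K)$. So they have convex combinations of arbitrarily small supremum norm. This norm equals the $H$-norm of the corresponding combination of the $x_i$.
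\end{proof}

\subsection*{Separating norms}

\begin{dfn}\label{sep}
A lattice norm $V$ is \emph{separating} if the following holds. Let $\{g_k\}_k$ be a non-negative block sequence with $V^*(g_k)\leqslant1$, and let $\mu_k$ be a finite positive measure on $\supp g_k$. Then there are an infinite set $M\subset\N$ and sets $E_k\subset\supp g_k$, $k\in M$, such that
\[
\mu_k(E_k)\geqslant\tfrac12\mu_k(\supp g_k)\quad\text{and}\quad V^*\Big(\sum_{k\in M}E_kg_k\Big)\leqslant3.
\]
\end{dfn}

The conclusion is trivial when infinitely many $\mu_k$ vanish. Hence we may allow some $g_k$ to be zero, and it suffices to verify the definition for probability measures.

\section{The ground norm}

Until the end of Section 5 we fix norms $A\leqslant V$ as in Theorem \ref{D}. The purpose of this section is to prove the following.

\begin{prp}\label{ground}
There is a lattice norm $G$ with $A\leqslant G\leqslant V$ such that every $G$-seminormalized non-negative block sequence has a convex block sequence $\{v_r\}_r$ with
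\[
\inf_rG(v_r)>0\quad\text{and}\quad G\Big(\sum_rv_r\Big)<\infty.
\]
\end{prp}

Set $H_0=A$ and suppose that a lattice norm $H_n\leqslant V$ has been defined. Call non-empty finite sets $I_1<\cdots<I_d$ \emph{$n$-allowable} if there are non-negative vectors $u_1,\ldots,u_{d-1}$, with $\supp u_k\subset I_k$ and $H_n(u_k)\leqslant1$, all of whose convex combinations have $H_n$-norm at least $2^{-n}$. For $d=1$ there is no condition.

Let $K_n$ consist of the sums $g=\sum_{k=1}^dg_k$ such that $V^*(g)\leqslant1$, $g_k\geqslant0$, $H_n^*(g_k)\leqslant1$ and $\supp g_k\subset I_k$, for some $n$-allowable sets $I_1<\cdots<I_d$. Put
\[
H_{n+1}(x)=\sup_{g\in K_n}\ip gx.
\]
Clearly $H_{n+1}\leqslant V$. Since $V^*\leqslant H_n^*$, the case $d=1$ gives $H_n\leqslant H_{n+1}$.

\begin{lem}
Every $H_n$ is shrinking.
\end{lem}

\begin{proof}
Assume that $H_n$ is shrinking. By Lemma \ref{shr}, it is enough to show that $H_n^*(g)<\infty$ whenever $g$ is the pointwise limit of a sequence $g^s=\sum_{k\leqslant d_s}g^s_k$ in $K_n$. Let $I_k^s$ and $u_k^s$ be the associated sets and vectors. After a diagonalization, one of the following holds for each $k$: the set $I_k^s$ is eventually defined and independent of $s$; it is eventually undefined; or $\max I_k^s\to\infty$.

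Suppose that the first alternative holds for every $k$. Along a further subsequence, each $u_k^s$ converges to some $u_k$. Then $\{u_k\}_k$ is an $H_n$-bounded block sequence whose convex combinations have norm at least $2^{-n}$, which is impossible. So the first alternative fails for some $k$. Then $\sum_{l>k}g_l^s\to0$ pointwise, and $H_n^*(g)\leqslant k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ground}]
Define $G(x)=\sup_{n\geqslant0}H_n([n,\infty)x)$. Then $A\leqslant G\leqslant V$. Let $\{u_i\}_i$ be a non-negative block sequence with $G(u_i)\leqslant1$ and $\inf_iG(u_i)>0$.

\emph{Case 1:} $\lim_iH_n(u_i)=0$ for every $n$. Choose a subsequence $\{v_r\}_r$ such that $H_n(v_r)\leqslant2^{-r}$ for $r\geqslant2$ and $n\leqslant\max\supp v_{r-1}$. Given $n$, let $r_0$ be the first $r$ with $\max\supp v_r\geqslant n$. Then
\[
H_n\Big([n,\infty)\sum_rv_r\Big)\leqslant G(v_{r_0})+\sum_{r>r_0}2^{-r}\leqslant2.
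\]

\emph{Case 2:} After passing to a subsequence, $H_{n_0}(u_i)\geqslant\delta>0$ for some $n_0$ and all $i$. Choose $g_i\geqslant0$, supported in $\supp u_i$, with $H_{n_0}^*(g_i)\leqslant1$ and $\ip{g_i}{u_i}\geqslant\delta$. Apply Definition \ref{sep} to the measures $\mu_i(\{t\})=g_i(t)u_i(t)$. After passing to a subsequence and restricting the $g_i$, we have
\[
\ip{g_i}{u_i}\geqslant\delta/2\quad\text{and}\quad V^*\Big(\sum_ig_i\Big)\leqslant3.
\]

Let $n\geqslant n_0$, and let $i$ be any index with $\min\supp u_i>n$. Then $H_n(u_k)\leqslant1$ for $k\geqslant i$. As $H_n$ is shrinking, there is a least $l\geqslant i$ such that some convex combination $v$ of $u_i,\ldots,u_l$ has $H_n(v)<2^{-n}$. By the minimality of $l$, the supports of $u_i,\ldots,u_l$ are $n$-allowable. Hence $\frac13\sum_{k=i}^lg_k\in K_n$, and $G(v)\geqslant H_{n+1}(v)\geqslant\delta/6$.

Choosing such vectors successively for $n=n_0,n_0+1,\ldots$, we obtain a seminormalized convex block sequence to which Case 1 applies.
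\end{proof}

\section{The space $\X$}

Fix $G$ as in Proposition \ref{ground}. Put $m_0=n_0=1$, and for $j\geqslant1$ choose integers
\begin{equation}\label{par}
\begin{gathered}
b_j=2^{j+6},\qquad m_j\geqslant\max\{8m_{j-1}^2,\ 2^{j+1}jb_jn_{j-1}^j\},\\
N_j=m_j^2(n_{j-1}+1)^{m_j},\qquad n_j=2^{j+2}N_j.
\end{gathered}
\end{equation}
Then $m_j\geqslant2^{2j+7}$ and $n_j\geqslant2^{m_j}$. Summing over $j\geqslant1$, we also have $\sum m_j^{-1/2}\leqslant1/2$, $\sum1/m_j\leqslant1/100$ and $\sum b_j/m_j\leqslant1$.

\subsection*{The norming set}
We define \emph{schemes} recursively. A scheme $\tau$ consists of a non-negative vector $c\in c_{00}$ with $G^*(c)\leqslant1$, together with a \emph{list} $\LL_j$ for each $j\in\supp c$. A list is a finite, possibly empty, family $\LL=\{(E_i,\tau_i)\}_i$, where $E_1<E_2<\cdots$ are finite intervals and the $\tau_i$ are previously constructed schemes. We call $c$ the \emph{top vector} of $\tau$ and write $|\tau|=G^*(c)$. Note that $c(j)\leqslant|\tau|\leqslant1$.

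The \emph{kernels} of lists and schemes are the functions on $\N\times\N$ given by
\[
\kappa_\LL(t,p)=\sum_i1_{E_i}(p)\kappa_{\tau_i}(t,p),\qquad
\kappa_\tau(t,p)=c(t)+\sum_j\frac{c(j)}{m_j}\kappa_{\LL_j}(t,p).
\]
With them we associate the finitely supported sequences
\[
f_\tau(t)=\kappa_\tau(t,t),\qquad g_\tau(t)=\sup_p\kappa_\tau(t,p),\qquad g_\LL(t)=\sup_p\kappa_\LL(t,p).
\]

\begin{dfn}
A list $\LL=\{(E_i,\tau_i)\}_i$ is \emph{$j$-admissible} if every $\tau_i$ is admissible and
\begin{equation}\label{adm}
\sum_i|\tau_i|\leqslant n_j,\qquad V^*(g_\LL)\leqslant b_j.
\end{equation}
A scheme is \emph{admissible} if each of its lists $\LL_j$ is $j$-admissible.
\end{dfn}

Set $\|x\|=\sup\{\ip{f_\tau}x:\tau\text{ admissible}\}$, and let $\X$ be the completion of $c_{00}$ in this norm. Since $V^*\leqslant G^*$, every admissible $\tau$ satisfies
\begin{equation}\label{cost}
V^*(f_\tau)\leqslant V^*(g_\tau)\leqslant1+\sum_jb_j/m_j\leqslant2.
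\end{equation}
Using also the schemes whose lists are empty, we obtain
\begin{equation}\label{sand}
A(x)\leqslant G(x)\leqslant\|x\|\leqslant2V(x).
\end{equation}
The unit vectors form a 1-unconditional basis of $\X$. Rescaling the top vector shows that $\ip{f_\tau}x\leqslant|\tau|\,\|x\|$ for admissible $\tau$.

By the definition of the kernels,
\begin{equation}\label{expand}
\ip{f_\tau}x=\sum_jc(j)\Big(|x(j)|+\frac1{m_j}\sum_{(E,\sigma)\in\LL_j}\ip{f_\sigma}{Ex}\Big).
\end{equation}
Let $\|x\|_j$ be the supremum of the expression in parentheses over all $j$-admissible lists. This is a seminorm, monotone in $|x|$. The lists for different $j$ can be chosen independently, so
\begin{equation}\label{impl}
\|x\|=G(\Phi(x)),\quad\text{where }\Phi(x)=\{\|x\|_j\}_{j\in\N}.
\end{equation}
Since $|\tau_i|\leqslant1$, the first inequality in \eqref{adm} gives
\begin{equation}\label{split}
\|x\|_j\leqslant|x(j)|+\frac1{m_j}\sup_{E_1<\cdots<E_{n_j}}\sum_i\|E_ix\|\leqslant|x(j)|+\frac2{m_j}\|x\|_{\ell_1},
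\end{equation}
where the $E_i$ are intervals.

\subsection*{The tree analysis of a scheme}
A scheme with top vector $c$ has one \emph{top node} for each $j\in\supp c$. This node has label $j$, coefficient $c(j)$ and list $\LL_j$. Its descendants are the nodes of the schemes in $\LL_j$, with different occurrences of a scheme counted separately.

For a node $v$, denote the label, coefficient and list by $j(v)$, $c(v)$ and $\LL_v$. Write $u\prec v$ when $u$ is a proper ancestor of $v$. The \emph{depth} of $v$ is the number of such $u$. The \emph{range} $R(v)$ is the intersection of the intervals passed on the way down to $v$, with $R(v)=\N$ for top nodes. Put
\[
m(v)=\prod_{u\prec v}m_{j(u)},\qquad\omega(v)=\frac{c(v)}{m(v)}\prod_{u\prec v}c(u).
\]
We call $\omega(v)$ the \emph{weight} of $v$. Then $\omega(v)\leqslant1/m(v)$ and
\begin{equation}\label{nodes}
\kappa_\tau(t,p)=\sum\{\omega(v):j(v)=t,\ p\in R(v)\}.
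\end{equation}
A node is \emph{principal} if $m(v)\leqslant4^{j(v)}$. By \eqref{par}, a principal node with label $t$ has depth less than $t$, and the labels of its proper ancestors are less than $t$.

\begin{lem}\label{count}
Let $\tau$ be a scheme and $t,p\in\N$.
\begin{enumerate}
\item[(i)] We have $\kappa_\tau(t,p)\leqslant2$, and the non-principal nodes contribute at most $2^{1-t}$ to \eqref{nodes}.
\item[(ii)] If $\tau$ is admissible, the total weight of its principal nodes with label $t$ is at most $tn_{t-1}^t$.
\end{enumerate}
\end{lem}

\begin{proof}
In each list at most one interval contains $p$. So a node occurring in \eqref{nodes} is determined by the sequence of labels of its proper ancestors. The sum of $m(v)^{-1/2}$ over these nodes is therefore at most $\sum_{d\geqslant0}(\sum_jm_j^{-1/2})^d\leqslant2$. We always have $\omega(v)\leqslant m(v)^{-1/2}$, and $\omega(v)\leqslant2^{-t}m(v)^{-1/2}$ if $v$ is not principal. This proves (i).

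Now consider the nodes of depth $d$ and label $t$ whose proper ancestors have labels less than $t$. By induction on $d$, their total weight is at most $|\tau|n_{t-1}^d$. The inductive step follows from \eqref{adm} and $\sum_{j<t}n_j/m_j\leqslant n_{t-1}$. Summing over $d<t$ gives (ii).
\end{proof}

\begin{rmk}\label{ops}
Two operations preserve admissibility, because they do not increase any of the quantities in \eqref{adm}.

The first is to decrease coefficients or to delete nodes together with their descendants.

For the second, let $\pi:\N\to\N$ be non-decreasing and unbounded. Replace every interval $E$ occurring in $\tau$ by $\pi^{-1}(E)$, and discard the pairs whose interval becomes empty. The resulting scheme $\tau^\pi$ satisfies
\[
\kappa_{\tau^\pi}(t,p)=\kappa_\tau(t,\pi(p)).
\]
\end{rmk}

\section{Block sequences in $\X$}

We first show that, along a subsequence, any vectors can be normed by schemes which may be placed together in an admissible list. Suprema of sequences are taken pointwise.

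\begin{prp}\label{select}
For every sequence $\{y_k\}_k$ in $c_{00}$ there are an infinite set $M$ and admissible schemes $\sigma_k$, $k\in M$, such that
\[
\ip{f_{\sigma_k}}{y_k}\geqslant\tfrac14\|y_k\|\quad\text{and}\quad V^*\Big(\sup_{k\in M}g_{\sigma_k}\Big)\leqslant9.
\]
\end{prp}

\begin{proof}
Choose admissible $\tau_k$ with $\ip{f_{\tau_k}}{y_k}\geqslant\|y_k\|/2$, and write $g_k=g_{\tau_k}$. By \eqref{cost} we may assume that $g_k\to g$ pointwise, where $V^*(g)\leqslant2$. Passing to a further subsequence, choose $L_1<L_2<\cdots$ with
\[
L_k\geqslant k+3,\qquad\sum_{t\leqslant L_k}|g_k(t)-g(t)|\leqslant2^{-k-1},\qquad\supp g_k\subset[1,L_{k+1}].
\]

Call a node of $\tau_k$ \emph{critical} if it is principal, its label exceeds $L_k$, and no proper ancestor has both properties. Critical nodes are pairwise incomparable. By \eqref{nodes},
\[
\ip{f_{\tau_k}}{y_k}=\sum_v\omega(v)1_{R(v)}(j(v))\,|y_k(j(v))|.
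\]
Let $\mu_k(\{t\})$ be the part of this sum which comes from the critical nodes with label $t$ and their descendants. The measure $\mu_k$ is carried by the support of $h_k=\frac12(L_k,\infty)g_k$. Apply Definition \ref{sep} to the $h_k$ and $\mu_k$ to obtain $M$ and the sets $E_k$. Then $V^*(\sum_{k\in M}E_kg_k)\leqslant6$.

Form $\sigma_k$ from $\tau_k$ by deleting the critical nodes with labels outside $E_k$, together with their descendants. This scheme is admissible and retains at least half of the above sum. To estimate $g_{\sigma_k}$, observe that every node of $\sigma_k$ belongs to one of four classes.
\begin{enumerate}
\item[(a)] Nodes with labels at most $L_k$. They contribute at most $[1,L_k]g_k$.
\item[(b)] Non-principal nodes with labels greater than $L_k$. By Lemma \ref{count}(i), they contribute at most $\sum_{t>L_k}2^{1-t}e_t$.
\item[(c)] Critical nodes. They contribute at most $E_kg_k$.
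\item[(d)] Proper descendants of critical nodes. Those below a critical node $v$ with label $t$ contribute at most $\omega(v)m_t^{-1}g_{\LL_v}$. By Lemma \ref{count}(ii), the total contribution has $V^*$-norm at most
\[
\sum_{t>L_k}tn_{t-1}^tb_t/m_t\leqslant2^{-L_k}.
\]
\end{enumerate}
It follows that $g_{\sigma_k}\leqslant g+E_kg_k+\rho_k$, where $\rho_k\geqslant0$ and $V^*(\rho_k)\leqslant2^{-k}$. Hence $V^*(\sup_{k\in M}g_{\sigma_k})\leqslant2+6+1$.
\end{proof}

\begin{cor}\label{low}
Every normalized block sequence has a subsequence in which, for every $j$, the sum of any $n_j$ distinct terms has norm at least $n_j/(4m_j)$.
\end{cor}

\begin{proof}
Since $b_j\geqslant9$, any $n_j$ of the pairs $(\ran y_k,\sigma_k)$, $k\in M$, form a $j$-admissible list.
\end{proof}

From now until the end of Section 5, $Y$ is the linear span of a block sequence. The next lemma is the usual blocking argument of R.~C. James.

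\begin{lem}\label{aver}
For every $L\in\N$ there is $z\in Y$ with $\min\supp z>L$, $1/2\leqslant\|z\|\leqslant1$, and $\|z\|_j\leqslant2/m_j$ for all $j\leqslant L$.
\end{lem}

\begin{proof}
We may assume that $Y$ is supported after $L$. Put $K=n_L$. Suppose that every sum of at most $K$ successive vectors in the unit ball of $Y$ has norm at most $K/2$. By induction, every sum of at most $K^d$ such vectors has norm at most $(K/2)^d$. Given $j$, take the least $d$ with $n_j\leqslant K^d$. Corollary \ref{low} gives $n_j/(4m_j)\leqslant Kn_j2^{-d}$, and therefore
\[
2^{m_j}\leqslant n_j\leqslant K^d\leqslant(4Km_j)^{\log_2K}.
\]
This is false for large $j$.

So some sum of at most $K$ successive vectors in the unit ball has norm greater than $K/2$. Let $z$ be this sum divided by $K$. Let $j\leqslant L$ and let $E_1<\cdots<E_{n_j}$ be intervals. There are at most $K+n_j\leqslant2K$ pairs consisting of one of these intervals and a summand whose support meets it. Thus $\sum_i\|E_iz\|\leqslant2$, and \eqref{split} applies.
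\end{proof}

\begin{prp}\label{ris}
There are a block sequence $\{y_r\}_r$ in the unit ball of $Y$, non-negative sequences $w_r$, admissible schemes $\sigma_r$ and constants $C,\theta>0$ with the following properties.
\begin{enumerate}
\item[(i)] $\|y_r\|_j\leqslant2/m_j+w_r(j)$ for all $r,j$, and $G(\sum_rw_r)\leqslant C$.
\item[(ii)] $\ip{f_{\sigma_r}}{y_r}\geqslant\theta$ for all $r$, and $\gamma=\sup_rg_{\sigma_r}$ satisfies $V^*(\gamma)\leqslant9$.
\end{enumerate}
\end{prp}

\begin{proof}
Choose inductively $L_1<L_2<\cdots$ and a block sequence $\{z_i\}_i$ in $Y$ such that $z_i$ satisfies Lemma \ref{aver} for $L_i$ and
\[
\sum_{j>L_{i+1}}\|z_i\|_j\leqslant2^{-i-3}.
\]
This is possible by \eqref{split}. Put $u_i=(L_i,L_{i+1}]\Phi(z_i)$ and $\rho_i=(L_{i+1},\infty)\Phi(z_i)$. By \eqref{impl},
\[
1\geqslant G(u_i)\geqslant\frac12-\sum_j\frac2{m_j}-2^{-i-3}\geqslant\frac14.
\]
Let $v_r=\sum_{i\in I_r}a_iu_i$ be the convex block sequence given by Proposition \ref{ground}. Define
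\[
y_r=\sum_{i\in I_r}a_iz_i,\qquad w_r=v_r+\sum_{i\in I_r}a_i\rho_i.
\]
Then (i) follows from the triangle inequality. Since $|y_r|\geqslant a_i|z_i|$ for $i\in I_r$ and the $u_i$ are disjointly supported, we have $\Phi(y_r)\geqslant v_r$. Hence $\inf_r\|y_r\|\geqslant\inf_rG(v_r)>0$. By Proposition \ref{select}, a subsequence also satisfies (ii).
\end{proof}

\section{Block sequences equivalent to the basis}

Fix the objects given by Proposition \ref{ris}. Choose sets $F_1<F_2<\cdots$ with $\#F_t=N_t$ and $\min F_t>t$, and put
\[
x_t=\frac{m_t}{N_t}\sum_{r\in F_t}y_r,\qquad x_t^*=\frac1{m_t}\sum_{r\in F_t}(\ran y_r)f_{\sigma_r}.
\]
The list $\{(\ran y_r,\sigma_r)\}_{r\in F_t}$ is $t$-admissible. Therefore
\begin{equation}\label{pair}
\ip{x_t^*}{x_t}\geqslant\theta\quad\text{and}\quad\ip{x_t^*}x\leqslant\|x\|\ \text{ for all }x\in c_{00}.
\end{equation}
The main result of this section is the following.

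\begin{prp}\label{equiv}
The sequence $\{x_t\}_t$ is equivalent to the basis of $\X$, and its closed linear span is complemented in $\X$.
\end{prp}

We need two lemmas. The first shows that, up to a summable error, only the nodes with label $t$ act on $x_t$. Write $q_r=\min\supp y_r$.

\begin{lem}\label{upper}
For every admissible scheme $\tau$ and every $t\in\N$,
\[
\ip{f_\tau}{x_t}\leqslant2\max_{r\in F_t}\kappa_\tau(t,q_r)+\frac{C+3}{m_t}.
\]
\end{lem}

\begin{proof}
Fix $t$. Put $y=\sum_{r\in F_t}y_r$, $w=\sum_rw_r$ and $\varepsilon=\sum_{j>t}2/m_j$. For an interval $E$, let $S(E)=\{r\in F_t:q_r\in E\}$. Then $E$ meets the support of $y_r$ for at most $\#S(E)+1$ indices $r\in F_t$. Define
\[
\eta_0=B_0=1,\qquad\eta_{d+1}=\tfrac12\eta_d+\varepsilon,\qquad B_{d+1}=n_{t-1}B_d+C+1.
\]
We prove by induction on $d$ that, for all admissible $\tau$ and all intervals $E$,
\begin{equation}\label{ind}
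\ip{f_\tau}{Ey}\leqslant\frac2{m_t}\sum_{r\in S(E)}\kappa_\tau(t,q_r)+|\tau|\big(\eta_d\,\#S(E)+B_d\big).
\end{equation}
For $d=0$ this follows from $\|Ey\|\leqslant\#S(E)+1$.

Assume \eqref{ind} for $d$. Write $s=\#S(E)$ and expand $\ip{f_\tau}{Ey}$ as in \eqref{expand}. By Proposition \ref{ris}(i), $\|Ey\|_j\leqslant2(s+1)/m_j+w(j)$. Since $\sum_jc(j)w(j)\leqslant C|\tau|$, the terms with $j\geqslant t$ have sum at most
\[
\frac2{m_t}s\,c(t)+|\tau|(\varepsilon s+1+C).
\]
For $j<t$ we have $y(j)=0$. Apply the inductive hypothesis to $\tau_i$ and $E\cap E_i$, for each $(E_i,\tau_i)\in\LL_j$. It shows that the $j$-th term is at most
\[
\frac{c(j)}{m_j}\Big(\frac2{m_t}\sum_{r\in S(E)}\kappa_{\LL_j}(t,q_r)+\eta_ds+n_jB_d\Big).
\]
Add these estimates, and use $c(j)\leqslant|\tau|$ and
\[
c(t)+\sum_{j<t}\frac{c(j)}{m_j}\kappa_{\LL_j}(t,q_r)\leqslant\kappa_\tau(t,q_r).
\]
This gives \eqref{ind} for $d+1$.

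We have $\eta_d\leqslant2^{-d}+2\varepsilon$ and $B_d\leqslant(C+1)(n_{t-1}+1)^d$. For $d=m_t$, \eqref{par} yields $\eta_d\leqslant2/m_t^2$ and $B_d\leqslant(C+1)N_t/m_t^2$. Now take $E=\N$ in \eqref{ind} and multiply by $m_t/N_t$.
\end{proof}

The second lemma transfers a scheme from the basis to the sequence $\{x_t\}_t$. The transfer violates \eqref{adm} slightly, but the relative errors are summable over the depths.

\begin{lem}\label{lower}
For every admissible scheme $\tau$ there are an admissible scheme $\tilde\tau$ and non-negative numbers $\lambda_t\geqslant f_\tau(t)-2^{1-t}$ such that
\[
f_{\tilde\tau}\geqslant\frac12\sum_t\lambda_tx_t^*.
\]
\end{lem}

\begin{proof}
Partition $\N$ into finite intervals $J_1<J_2<\cdots$ with $\ran x_t\subset J_t$, and let $\pi=t$ on $J_t$. We start from the admissible scheme $\tau^\pi$. All its intervals are unions of sets $J_t$. Call a node $v$ \emph{active} if it is principal and $J_{j(v)}\subset R(v)$. Let $\lambda_t$ be the total weight of the active nodes with label $t$. For $p\in J_t$ we have $\kappa_{\tau^\pi}(t,p)=f_\tau(t)$, so Lemma \ref{count}(i) gives $\lambda_t\geqslant f_\tau(t)-2^{1-t}$.

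\emph{Step 1: insertion.} Successively for $d=0,1,\ldots$, we modify the list of each active node $v$ of depth $d$. Let $t=j(v)$. If the list contains a pair $(E,\sigma)$ with $J_t\subset E$, replace it by
\[
\big(E\cap[1,\min J_t),\sigma\big)\quad\text{and}\quad\big(E\cap(\max J_t,\infty),\sigma\big),
\]
omitting any pair with an empty interval. No interval of the list now meets $J_t$. Insert the pairs $(\ran y_r,\sigma_r)$, $r\in F_t$.

The nodes of the inserted schemes are called \emph{new} and are never regarded as active. All other nodes, including the copies just made, are \emph{old}. Whether an old node is active is decided by its current range. The depths of the old nodes are bounded, so the process ends. Denote the resulting scheme by $\tau'$.

A modification at $v$ does not change the total weight of the active nodes with any given label. Indeed, a proper descendant of $v$ with label $t$ is not principal. An active descendant with label $s\ne t$ has exactly one copy whose range contains $J_s$, and that copy has the same weight. The nodes inserted at $v$ contribute $\omega(v)x_t^*$ to the diagonal of the kernel. Hence
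\begin{equation}\label{diag}
f_{\tau'}\geqslant\sum_t\lambda_tx_t^*.
\end{equation}

\emph{Step 2: the errors.} Let $v$ be an old node of $\tau'$, with depth $d$, label $j$ and list $\LL=\{(E_i,\tau_i)\}_i$. We claim that
\begin{equation}\label{defect}
\sum_i|\tau_i|\leqslant(1+2^{-d-2})n_j,\qquad V^*(g_\LL)\leqslant(1+2^{-d-2})b_j.
\end{equation}
The first sum has changed only if $v$ is active. In that case $j>d$, and the increase is at most $N_j+1\leqslant2^{-j-1}n_j\leqslant2^{-d-2}n_j$.

For the second inequality, note that the contribution of the old nodes to $\kappa_\LL$ is pointwise at most the kernel of the corresponding list of $\tau^\pi$. Fix $t$ and $p\in J_t$. A new node contributes to $\kappa_\LL(\cdot,p)$ only if it was inserted at an active node $u\succeq v$ with label $t$. There are two possibilities.

If $v$ itself is such a node, it is the only one, and the contribution is at most $\gamma$. Otherwise all such $u$ lie in the scheme $\tau_i$ with $p\in E_i$. Their weights, computed in $\tau_i$, have sum at most $2$ by Lemma \ref{count}(i). They are principal in $\tau'$ and have depth greater than $d$, so $t>d+1$ if there are any. The contribution is then at most $2\gamma/m_{d+1}$.

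Thus $V^*(g_\LL)\leqslant b_j+9$ if $v$ is active, and $V^*(g_\LL)\leqslant b_j+18/m_{d+1}$ if it is not. In the first case $j>d$, so in both cases \eqref{defect} follows from \eqref{par}.

\emph{Step 3: rescaling.} For each $d$ and each old node of depth $d$, divide the top vector of every scheme in its list by $1+2^{-d-2}$. By \eqref{defect}, the lists of the old nodes now satisfy \eqref{adm}. The lists of the new nodes are unchanged. So the resulting scheme $\tilde\tau$ is admissible. Each weight has been divided by at most $\prod_{d\geqslant0}(1+2^{-d-2})\leqslant e^{1/2}<2$, and the conclusion follows from \eqref{diag}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equiv}]
Let $a\in c_{00}$ and let $\tau$ be admissible. For each $t$, choose $\pi(t)\in\{q_r:r\in F_t\}$ maximizing $\kappa_\tau(t,\cdot)$ on this set. Then $\pi$ is increasing and $\kappa_\tau(t,\pi(t))=f_{\tau^\pi}(t)$. By Lemma \ref{upper} and Remark \ref{ops},
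\[
\Big\langle f_\tau,\sum_ta(t)x_t\Big\rangle\leqslant2\ip{f_{\tau^\pi}}a+(C+3)\|a\|_\infty\leqslant(C+5)\|a\|.
\]
Hence $Te_t=x_t$ defines a bounded operator on $\X$.

By Lemma \ref{lower} and \eqref{pair}, for $x\in c_{00}$ and admissible $\tau$,
\[
\sum_tf_\tau(t)\ip{x_t^*}x\leqslant2\ip{f_{\tilde\tau}}x+\sum_t2^{1-t}\|x\|\leqslant4\|x\|.
\]
Put $\varphi_t(x)=\sum_px_t^*(p)\sgn(x_t(p))x(p)$. Then $Sx=\sum_t\varphi_t(x)e_t$ defines an operator of norm at most $4$. By \eqref{pair}, $ST$ is diagonal with entries at least $\theta$, so it is invertible. Therefore $T$ is an isomorphic embedding, and $T(ST)^{-1}S$ is a projection onto its range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Assertion (i) is \eqref{sand}, and (ii) is Proposition \ref{equiv}. By the principle of small perturbations, every subspace of $\X$ contains the image of a block subspace under an automorphism of $\X$. So $\X$ is complementably minimal.

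By Corollary \ref{low}, no block sequence is equivalent to the basis of $c_0$. Suppose that $Y$ is spanned by a block sequence equivalent to the basis of $\ell_1$. Since $\|y_r\|\geqslant\theta$, we would have $\inf_t\|x_t\|/m_t>0$, whereas $\{x_t\}_t$ is bounded. Thus $\X$ contains neither $c_0$ nor $\ell_1$. As it has an unconditional basis, it is reflexive by James' theorem \cite{J}.
\end{proof}

\section{Quotients and subspaces of minimal spaces}

We now apply Theorem \ref{D} to two pairs of norms defined on trees. By a tree we mean a countably infinite set $\TT$ of non-empty finite sequences which is closed under non-empty initial segments. The length of $t\in\TT$ is $|t|$, and $\hat t=\{s\in\TT:s\preceq t\}$. We identify $\TT$ with $\N$ through an enumeration in which each node comes after its proper initial segments.

Let $\Omega$ be the set of all chains of $\TT$ which are closed under initial segments, including the empty chain. It is a compact subset of $\{0,1\}^\TT$.

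\begin{lem}\label{meas}
Let $\mu_k$ be probability measures on $\TT$, let $\alpha_k:\Omega\to[0,\infty)$ be locally constant functions tending to zero pointwise, and let $\delta_0,\delta_1,\ldots$ be positive numbers. There are $0=k_0<k_1<\cdots$ such that, for every $i\geqslant1$, the set
\[
D_i=\{t\in\TT:\alpha_{k_j}(\hat t)\leqslant2^{-j}\delta_{k_{j-1}}\text{ for all }1\leqslant j<i\}
\]
satisfies $\mu_{k_i}(D_i)\geqslant1/2$.
\end{lem}

\begin{proof}
Regard the $\mu_k$ as measures on $\Omega$ through the map $t\mapsto\hat t$. We work along a subsequence on which they converge weak$^*$ to a probability measure $\mu$. Choose $k_i$ inductively so that the clopen sets $O_i=\{\alpha_{k_i}>2^{-i}\delta_{k_{i-1}}\}$ satisfy
\[
\mu(O_i)<2^{-i-1}\quad\text{and}\quad\mu_{k_i}\Big(\bigcup_{j<i}O_j\Big)<\frac12.
\]
Both conditions hold for all large $k_i$ in the subsequence. The first holds because $\alpha_k\to0$ in $\mu$-measure. The second holds because the union is clopen and has $\mu$-measure less than $1/2$.
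\end{proof}

\subsection*{Prescribed quotients}
Let $Z$ be a reflexive space with a normalized 1-unconditional basis $\{z_n\}_n$. Let $\TT$ consist of the sequences $t=(a_1,\ldots,a_n)$ such that each $a_i$ is a positive integer multiple of $2^{-i}$ and $\|\sum_ia_iz_i\|\leqslant2$. Write $a(t)=a_n$. The levels of $\TT$ are finite, and we enumerate $\TT$ level by level.

Define $Q:c_{00}\to Z$ by $Qe_t=z_{|t|}$, and put $A(x)=\|Q|x|\|$. A \emph{segment} is a non-empty set of the form $s=\{t:t_0\preceq t\preceq t_1\}$. For a segment $s$, let $w_s=\sum_{t\in s}a(t)e_t$. Define $V$ through its dual norm by
\[
V^*(g)=\sup\Big\{\frac{\ip g{w_s}}{A(w_s)}:s\text{ is a segment}\Big\}.
\]
Singletons are segments and $V^*\leqslant A^*$, so $V^*(e_t)=1$. Thus $A\leqslant V$ are lattice norms, and $V(w_s)=A(w_s)\leqslant2$ for every segment $s$.

\begin{lem}\label{tree}
The norm $A$ is shrinking and the norm $V$ is separating.
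\end{lem}

\begin{proof}
If $\{u_k\}_k$ is an $A$-bounded non-negative block sequence, then $\{Qu_k\}_k$ is bounded and coordinatewise null in $Z$, hence weakly null. So $\{u_k\}_k$ has convex combinations of arbitrarily small $A$-norm.

Let $g_k$ and probability measures $\mu_k$ be as in Definition \ref{sep}. Passing to a subsequence, we find finite intervals $I_1<I_2<\cdots$ with $|t|\in I_k$ for all $t\in\supp g_k$. For $\beta\in\Omega$ put
\[
\alpha_k(\beta)=\Big\|\sum_{t\in\beta,\ |t|\in I_k}a(t)z_{|t|}\Big\|.
\]
These functions are locally constant. They tend to zero pointwise because the basis of $Z$ is boundedly complete. Apply Lemma \ref{meas} with $\delta_0=1$ and $\delta_k=2^{-\max I_k}$, and put $h_i=D_ig_{k_i}$. It remains to show that $V^*(\sum_ih_i)\leqslant3$.

Fix a segment $s$ which meets the support of some $h_i$, and let $i_1$ and $i_2$ be the first and last such indices. For $i_1\leqslant i\leqslant i_2$ the set $s_i=\{t\in s:|t|\in I_{k_i}\}$ is a segment, so
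\[
\ip{h_i}{w_s}\leqslant A(w_{s_i})\leqslant A(w_s).
\]
Pick $t\in s\cap\supp h_{i_2}$. If $i_1<i<i_2$, then $s_i\subset\hat t$, and since $t\in D_{i_2}$,
\[
A(w_{s_i})\leqslant\alpha_{k_i}(\hat t)\leqslant2^{-i}\delta_{k_{i-1}}\leqslant2^{-i}A(w_s).
\]
The last inequality holds because $s$ contains a node $t'$ with $|t'|\leqslant\max I_{k_{i-1}}$, and $a(t')\geqslant2^{-|t'|}$. Summing over $i$ gives $\sum_i\ip{h_i}{w_s}\leqslant3A(w_s)$.
\end{proof}

\begin{prp}\label{quot}
Let $\X$ be the space given by Theorem \ref{D} for these norms. Then $Q$ extends to a bounded operator from $\X$ onto $Z$.
\end{prp}

\begin{proof}
We have $\|Qx\|\leqslant A(x)\leqslant\|x\|$. Let $z=\sum_{n=1}^dc_nz_n$ have norm at most one. Let $a_n$ be the least positive multiple of $2^{-n}$ with $a_n\geqslant|c_n|$. Then $a_n\leqslant|c_n|+2^{-n}$, so $t_n=(a_1,\ldots,a_n)\in\TT$ for $n\leqslant d$. The vector $x=\sum_nc_ne_{t_n}$ satisfies $Qx=z$ and $|x|\leqslant w_s$, where $s=\{t_1,\ldots,t_d\}$. Hence $\|x\|\leqslant2V(w_s)\leqslant4$. The closure of $Q(4B_\X)$ therefore contains $B_Z$, and $Q$ is onto.
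\end{proof}

\begin{proof}[Proof of Theorem \ref{A} and Corollary \ref{B}]
We use the following theorem of W.~B. Johnson and B. Zheng \cite{JZ}: a separable reflexive space embeds into a space with an unconditional basis if and only if it is isomorphic to a quotient of a reflexive space with an unconditional basis.

This theorem and Proposition \ref{quot} give (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Let $Z$ be a quotient of a reflexive minimal space $X$. By \cite[Proposition 1]{CKKM}, $X$ embeds into a space with an unconditional basis. So $X$, and hence $Z$, is a quotient of a reflexive space with an unconditional basis. A second application of the Johnson--Zheng theorem gives (i).

For the corollary, let $Z$ be reflexive with an unconditional basis. Apply Proposition \ref{quot} to $Z^*$ and take adjoints. For $Z=\ell_2\oplus\ell_3$, the resulting dual contains two totally incomparable subspaces.
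\end{proof}

\subsection*{Spaces containing all minimal spaces}
Let $\{u_n\}_n$ be a normalized basis of $U$, which we may assume to be 1-unconditional, and let $\{u_n^*\}_n$ be its biorthogonal functionals.

\begin{prp}\label{wf}
For every well-founded tree $\TT$ there is a reflexive complementably minimal space $\X_\TT$, with basis $\{e_t\}_{t\in\TT}$, such that $\{e_s\}_{s\preceq t}$ is 2-equivalent to $\{u_n\}_{n\leqslant|t|}$ for every $t\in\TT$.
\end{prp}

\begin{proof}
Define lattice norms by
\[
A(x)=\sup_t\Big\|\sum_{s\preceq t}x(s)u_{|s|}\Big\|,\qquad V^*(g)=\sup_t\Big\|\sum_{s\preceq t}g(s)u_{|s|}^*\Big\|.
\]
If $x$ is supported in some $\hat t$, then unconditionality and duality give $A(x)=V(x)=\|\sum_sx(s)u_{|s|}\|$. It follows that $A\leqslant V$.

All members of $\Omega$ are finite. The norm $A$ is normed by sequences supported in members of $\Omega$, and pointwise limits of such sequences are finitely supported. By Lemma \ref{shr}, $A$ is shrinking.

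Let $g_k$ and probability measures $\mu_k$ be as in Definition \ref{sep}. Apply Lemma \ref{meas} with $\delta_k=1$, taking $\alpha_k$ to be the indicator function of the set of chains which meet $\supp g_k$. A node of $D_i$ has no initial segment in $\supp g_{k_j}$ for $j<i$. By our choice of enumeration, every chain therefore meets the support of at most one $D_ig_{k_i}$. Hence $V^*(\sum_iD_ig_{k_i})\leqslant1$, and $V$ is separating. Now apply Theorem \ref{D}.
\end{proof}

The last proof uses the boundedness argument of J. Bourgain \cite{Bou} and B. Bossard \cite{Bos}. Analyticity refers to the standard Borel space of closed linear subspaces of $C[0,1]$.

\begin{proof}[Proof of Theorem \ref{C}]
Let $\mathcal A$ be an analytic class such that every $\X_\TT$ embeds into a member of $\mathcal A$. We claim that some member of $\mathcal A$ contains $U$.

Consider the tuples $(Y,K,y_1,\ldots,y_d)$, where $Y\in\mathcal A$, $K\in\N$, $y_n\in Y$, and
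\[
K^{-1}\Big\|\sum_{n\leqslant d}a_nu_n\Big\|\leqslant\Big\|\sum_{n\leqslant d}a_ny_n\Big\|\leqslant K\Big\|\sum_{n\leqslant d}a_nu_n\Big\|
\]
for all scalars $a_n$. Proper extension of such tuples is an analytic relation. If the claim fails, this relation is well-founded. An analytic well-founded relation has countable rank \cite[Theorem 31.1]{K}. By Proposition \ref{wf}, however, every well-founded tree admits an order preserving map into this relation, and the ranks of such trees are unbounded in $\omega_1$. This contradiction proves the claim.

Applying the claim to a singleton, we see that a separable space which contains all the $\X_\TT$ contains $U$. Conversely, every minimal space embeds into a space with an unconditional basis, and hence into $U$. This proves (i).

No minimal space contains $U$, because $U$ contains both $c_0$ and $\ell_1$. So the claim also proves (ii).

For (iii), let $V$ be the norm of $\ell_1$ and let $A(x)=\sup_{F\in\mathcal S_\xi}\sum_{t\in F}|x(t)|$, where $\mathcal S_\xi$ is the Schreier family of order $\xi$. This is a compact family of finite sets, so $A$ is shrinking by Lemma \ref{shr}. The basis of the space given by Theorem \ref{D} generates an $\ell_1^\xi$ spreading model, and every subspace contains a sequence equivalent to this basis.
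\end{proof}

\section*{Problems and Questions}

The spaces of Theorem \ref{D} are never superreflexive, since the lower estimates of Corollary \ref{low} exclude non-trivial type.

\medskip
\noindent\textbf{Problem 1.} Is every superreflexive space with an unconditional basis a quotient of a superreflexive minimal space?
\medskip

The same corollary shows that these spaces have no $c_0$ spreading model. In particular, our method does not decide whether the spaces of \cite{ABM} are minimal.

\medskip
\noindent\textbf{Problem 2.} Is there a minimal space which admits every subsymmetric sequence, up to equivalence, as a spreading model?

\end{document}
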